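\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Bin{\operatorname{Bin}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\bk{\bar{k}}
\newcommand\cF{\mathcal{F}}
\newcommand\vu{\mathbf{u}}

\title{Sharp local limit theorems for random induced subgraphs of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a uniformly random set of $k$ vertices of the random graph $G=G_{n,M}$, and consider the distribution of $e(G[S])$ with $G$ held fixed. Balister, Powierski, Scott and Tan proved a local limit theorem for this distribution, with error $n^{-1/14+o(1)}$, when $M/\binom n2$ and $k/n$ are bounded away from 0 and 1. We show that the true exponent is $1/2$, and we remove both hypotheses. The local limit theorem holds if and only if the variance tends to infinity, and we find the exact order of its error for all $3\le k\le n-2$ and all $M$ for which the variance is at least~1. In the dense range we also obtain the limit law of the error, an expansion to all orders, and a local limit theorem for the number of copies of any connected graph.
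\end{abstract}

\section{Introduction}

Let $G=G_{n,M}$ be a uniformly random graph with $n$ vertices and $M$ edges, and let $S$ be a uniformly random set of $k$ of its vertices. We study the distribution of $e(S):=e(G[S])$ when $G$ is fixed and only $S$ varies, that is, the probabilities $P_G(z):=\Prb_S(e(S)=z)$. Put
\[
 N:=\tbinom n2,\qquad K:=\tbinom k2,\qquad p:=M/N,\qquad q:=1-p,\qquad \alpha:=K/N .
\]
We always take $n$ to be large, $2\le k\le n-1$ and $0<M<N$. Averaging $P_G$ over $G$ gives the hypergeometric distribution $h(z):=\binom Kz\binom{N-K}{M-z}/\binom NM$, whose mean and variance are
\[
 \mu:=pK,\qquad \sigma^2:=pq\,\frac{K(N-K)}{N-1}\asymp pq\,k\min\{k,n-k\}.
\]
Let $\varphi$ be the normal density with this mean and variance, and define the errors
\[
 \Delta:=\sigma\sup_{z\in\Z}|P_G(z)-\varphi(z)|,\qquad \Delta_0:=\sigma\sup_{z\in\Z}|P_G(z)-h(z)|.
\]
We write $\|X\|_r:=(\E|X|^r)^{1/r}$. As in~\cite{BPST}, an event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability at most $\exp(-n^{\Omega(1)})$. The \emph{dense range} is the range $p,k/n\in[\delta,1-\delta]$, where $\delta>0$ is fixed. The letters $c$ and $C$ denote positive constants that may change from line to line. These and all implicit constants depend only on parameters that are described as fixed, and never on $n$, $k$ or~$M$.

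Balister, Powierski, Scott and Tan~\cite{BPST} proved that in the dense range, for fixed $\eps>0$, w.v.h.p.\ $\Delta\le n^{-1/14+\eps}$. (They normalise by $n\asymp\sigma$ and use a variance equal to $\sigma^2(1+O(1/n))$; this affects none of the comparisons below.) They asked for analogues for sparse graphs and for other subgraphs. Our main result gives the exact order of $\Delta$, with no assumption of density.

\begin{theorem}\label{thm:main}
 Suppose that $3\le k\le n-2$ and $\sigma\ge1$, and let
 \[
  \eta:=\frac{k}{n^{3/2}}+\frac{|1-2p|\,|1-2\alpha|}{\sigma}+\frac1{\sigma^2}.
 \]
 Then $\|\Delta\|_2\asymp\eta$. Moreover, for fixed $\eps>0$, w.v.h.p.\ $\Delta\le n^\eps\eta$.
\end{theorem}

In the dense range $\eta\asymp n^{-1/2}$, so the exponent $1/14$ becomes $1/2$, and this is best possible. The mass that $P_G$ gives to $|z-\mu|>n^{1+\eps}$ then has expectation $\exp(-n^{\Omega(1)})$. Summing over $z$ therefore also improves the error $n^{-1/4+\eps}$ in the central limit theorem of~\cite{BPST} to $n^{-1/2+\eps}$. For a sparse example, if $k=\lfloor n/2\rfloor$ and $M\le N/2$ then $\eta\asymp n^{-1/2}+M^{-1/2}$.

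The last two terms of $\eta$ measure the distance between $h$ and $\varphi$. The randomness of the graph contributes only the first term, which does not depend on~$M$.

\begin{theorem}\label{thm:hyp}
 Suppose that $\sigma\ge1$ and fix $\eps>0$. If $3\le k\le n-2$, then $\|\Delta_0\|_2\asymp k/n^{3/2}$, and w.v.h.p.
 \[
  \Delta_0\le n^\eps\Big(\frac{k}{n^{3/2}}+\frac{k}{n\,pqN}\Big).
 \]
 If $k=n-1$, then w.v.h.p.\ $\Delta_0\le n^\eps\sqrt{\sigma/n}$.
\end{theorem}

\begin{corollary}\label{cor:iff}
 For any sequences $k=k(n)$ and $M=M(n)$, we have $\Delta\to0$ in probability if and only if $\sigma\to\infty$.
\end{corollary}

In the dense range we can identify the source of the error: it is the fluctuation of $\sigma_G^2:=\Var_S\,e(S)$ as $G$ varies. Let $\varphi_G$ be the normal density with mean $\mu$ and variance~$\sigma_G^2$.

\begin{theorem}\label{thm:dense}
 In the dense range, $\frac{n+k}{k}\sqrt{\pi n}\,\Delta$ converges in distribution to $|Z|$, where $Z$ is standard normal. Furthermore,
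 \[
  \E_G\Big[\sigma\sup_{z\in\Z}|P_G(z)-\varphi_G(z)|\Big]\asymp\frac1n .
 \]
\end{theorem}

We deduce this from a full asymptotic expansion. Let $Q_0,Q_1,\dots$ be the real orthonormal polynomials for $h$, with $Q_0=1$ and with $Q_j:=0$ once $j$ reaches the size of the support of~$h$. Let $a_j:=\E_SQ_j(e(S))$, a linear combination of the first $j$ moments of~$P_G$.

\begin{theorem}\label{thm:exp}
 Fix $\delta>0$ and an integer $\ell\ge0$. If $k/n\in[\delta,1-\delta]$ and $\sigma\ge1$, then
 \[
  \Big\|\sigma\sup_{z\in\Z}\Big|P_G(z)-h(z)\sum_{j=0}^{2\ell}a_jQ_j(z)\Big|\Big\|_2=O\big(n^{-(\ell+1)/2}\big).
 \]
\end{theorem}

Finally, the exponent $1/2$ can be attained for every connected graph $H$ in place of an edge. Let $X_H(S)$ be the number of (not necessarily induced) copies of $H$ in $G[S]$. Let $\mu_H$ be $p^{e(H)}$ times the number of copies of $H$ in the complete graph on $k$ vertices, let $\sigma_H:=e(H)\mu_H\sigma/\mu$, and let $\varphi_H$ be the normal density with mean $\mu_H$ and variance~$\sigma_H^2$.

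\begin{theorem}\label{thm:H}
 Fix $\eps>0$ and a connected graph $H$ with at least one edge. In the dense range, w.v.h.p.\ for all integers $z$,
 \[
  \sigma_H\big|\Prb_S(X_H(S)=z)-\varphi_H(z)\big|\le n^{-1/2+\eps}.
 \]
\end{theorem}

\subsection{Discussion}

The closest earlier work is~\cite{BPST}, where the local limit theorem is obtained from Stein's method and an iterated smoothing argument. Calkin, Frieze and McKay~\cite{CFM} had studied which edge counts occur among the induced subgraphs of a random graph. For Ramsey graphs, and with vertices sampled independently, Kwan, Sah, Sauermann and Sawhney~\cite{KSSS} found the order of the point probabilities near the mean. Asymptotic normality of the related count of monochromatic edges under independent colouring is characterised in~\cite{Athreya}. A separate line of work proves local limit theorems for subgraph counts in which the probability is taken over the graph itself; see~\cite{GK,Berk,SS} for dense graphs and~\cite{AM,CHZ} for sparse ones.

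We work with characteristic functions. Testing a random distribution with two independent samples is a classical device, used for example by Hoeffding~\cite{Hoeffding} and by Diaconis and Freedman~\cite{DF}. Here it gives an exact formula. The variance of the characteristic function of $P_G$ is the difference between the expectations of one explicit function under two overlap distributions, and these two distributions have the same mean. For the very high probability bounds we add a martingale argument, whose increments are controlled by exchanging the neighbourhoods of vertices. The orthogonality relations in Lemma~\ref{lem:orth} are those of the Johnson scheme~\cite{Delsarte}. The treatment of high frequencies in Theorem~\ref{thm:H} adapts the decoupling and Taylor expansion arguments of Berkowitz~\cite{Berk} and of Sah and Sawhney~\cite{SS}.

Two gaps remain. For $k=n-1$ we determine the error only up to a factor $n^{o(1)}$ (see Remark~\ref{rem:n-1}), and we prove Theorem~\ref{thm:H} only in the dense range.

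\section{The mean square error}\label{sec:l2}

Complementing $G$ replaces $e(S)$ by $K-e(S)$, so in Sections~\ref{sec:l2}--\ref{sec:higher} we may assume that $p\le1/2$. We also assume that $3\le k\le n-1$ and $\sigma\ge1$. Writing $(x)_j$ for the falling factorial, set
\[
 \bk:=n-k,\quad m:=\min\{k,\bk\},\quad \rho:=\frac{k}{n^{3/2}},\quad \nu:=\frac{K(N-K)}{N},\quad \tau:=\frac{(k)_3\bk}{(n)_4}.
\]
Thus $\tau$ is the probability that $S$ contains three given vertices and omits a given fourth. Since $N-K=\bk(n+k-1)/2$, we have
\begin{equation}\label{eq:sizes}
 \nu\asymp k^2\bk/n\asymp km,\qquad 1\le\nu\le(k-1)m,\qquad \sigma^2\asymp pq\nu,\qquad \tau\asymp k\nu/n^3 .
\end{equation}
For $t\in[-\pi,\pi]$, let $F_G(t):=\E_Se^{ite(S)}$, $F(t):=\E_GF_G(t)$ and $Y(t):=F_G(t)-F(t)$. Fourier inversion gives
\begin{equation}\label{eq:inv}
 P_G(z)-h(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-itz}Y(t)\,dt .
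\end{equation}

\subsection{Comparing two overlaps}

For a set $A$ of pairs of vertices, let $X_A:=|A\cap E(G)|$. If $|A|=|B|$ and $|A\setminus B|=d$, then $\E_Ge^{it(X_A-X_B)}$ equals
\[
 \Phi(d)=\Phi_{N,M}(d):=\binom NM^{-1}[w^M]\,(1+we^{it})^d(1+we^{-it})^d(1+w)^{N-2d}.
\]
This is real, $|\Phi(d)|\le1$ and $\Phi(0)=1$. We suppress the dependence on~$t$.

Let $S'$ be an independent copy of $S$, and put $D:=|\binom S2\setminus\binom{S'}2|$. Let $D':=|A\setminus B|$, where now $A$ and $B$ are independent uniformly random $K$-sets of pairs. Then $\E_G|F_G(t)|^2=\E\Phi(D)$. Also $|F(t)|^2=\E\Phi(D')$, because for every fixed $G$ the variables $X_A$ and $X_B$ are independent with law~$h$. Hence
\begin{equation}\label{eq:key}
 \E_G|Y(t)|^2=\E\Phi(D)-\E\Phi(D'),\qquad\text{while}\qquad \E D=\E D'=\nu .
\end{equation}
So only the nonlinear part of $\Phi$ contributes. Write $\partial\Phi(d):=\Phi(d+1)-\Phi(d)$ and $s:=2(1-\cos t)\asymp t^2$.

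\begin{lemma}\label{lem:diff}
 Fix $j\ge0$. For $0\le d\le N/2-j$ we have
 \begin{equation}\label{eq:diff}
  \partial^j\Phi(d)=(-s)^j\frac{(M)_j(N-M)_j}{(N)_{2j}}\,\Phi_{N-2j,M-j}(d),
 \end{equation}
 where the right side is $0$ if $j>M$. If $d\le0.4N-j$, then $|\partial^j\Phi(d)|\le C(pqt^2)^je^{-cpqdt^2}$.
\end{lemma}
\begin{proof}
Formula~\eqref{eq:diff}, which holds for every $j$, follows from $(1+we^{it})(1+we^{-it})-(1+w)^2=-sw$.

We prove the bound first for $j=0$. With $\psi(\theta):=q+pe^{i\theta}$,
\[
 \Phi(d)=\frac{1}{2\pi\,\Prb(\Bin(N,p)=M)}\int_{-\pi}^{\pi}e^{-iM\theta}\psi(\theta+t)^d\psi(\theta-t)^d\psi(\theta)^{N-2d}\,d\theta .
\]
As $|\psi(\theta)|\le e^{-pq(1-\cos\theta)}$, the integrand has modulus at most $\exp(-pq(N-(N-ds)\cos\theta))$. Put $b:=|N-ds|\le N$. The integral is then at most $Ce^{-pq(N-b)}(1+pqb)^{-1/2}$ in modulus, and $\Prb(\Bin(N,p)=M)\ge c(1+pqN)^{-1/2}$ by Stirling's formula. Since
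\[
 \frac{1+pqN}{1+pqb}\le1+pq(N-b)\le e^{pq(N-b)},
\]
we get $|\Phi(d)|\le Ce^{-pq(N-b)/2}$. Finally $N-b=\min\{ds,2N-ds\}\ge ds/4$, because $s\le4$ and $d\le0.4N$.

Now let $j\ge1$. If $M\ge2j$, apply the case $j=0$ to $\Phi_{N-2j,M-j}$, whose density lies in $[p/2,1/2]$. If $M<2j$, then $pqdt^2=O(1)$ and the trivial bound on $\Phi_{N-2j,M-j}$ suffices.
\end{proof}

Let $d_0:=\lfloor\nu\rfloor$ and $I:=[\nu/200,\,0.39N]$, so that $d_0\in I$, and let $\beta:=\Prb(D\notin I)+\Prb(D'\notin I)$. Note that $\binom x2=x(x-1)/2\ge0$ for every integer~$x$.

\begin{lemma}\label{lem:overlap}
 The following hold.
 \begin{enumerate}[label=(\roman*)]
  \item $\E D^2-\E D'^2\asymp\rho^2\nu^2$.
  \item $\E\binom{D-d_0}2$ and $\E\binom{D'-d_0}2$ are both $O(\rho^2\nu^2)$.
  \item $\beta=O(n^{-\min\{m,3\}})$ and $\beta=O(e^{-cm})$.
 \end{enumerate}
\end{lemma}
\begin{proof}
(i) Since the means agree, we may replace $D$ and $D'$ by the intersection sizes $K-D$ and $K-D'$. We have $\E(K-D)^2=\sum_{e,f}\Prb(e,f\subseteq S)^2$, summed over ordered couples of pairs, and similarly for~$D'$. The terms with $e=f$ agree in the two models. For $e\ne f$, the probability $\Prb(e,f\subseteq S)$ is $(k)_3/(n)_3$ for the proportion $4/(n+1)$ of couples that intersect, and is $(k)_4/(n)_4$ otherwise. These two values differ by $\tau$, and their weighted average is $(K)_2/(N)_2=\Prb(e,f\in A)$. Thus, by~\eqref{eq:sizes},
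\[
 \E D^2-\E D'^2=(N)_2\cdot\frac4{n+1}\Big(1-\frac4{n+1}\Big)\tau^2\asymp\rho^2\nu^2 .
\]

(ii) By (i) it suffices to treat $D'$. As $0\le\nu-d_0<1$, we have $\E\binom{D'-d_0}2\le\frac12\Var D'=\frac{\nu^2}{2(N-1)}$, which is enough when $k\ge\sqrt n$. If $k<\sqrt n$, then $0<K^2/N<1$ and so $d_0=K-1$. In this case
\[
 \E\tbinom{D'-d_0}2=\E\tbinom{K-D'}2\le K^4/N^2=O(k^6/n^3)=O(\rho^2\nu^2).
\]

(iii) If $m<100$, then $\Prb(|S\setminus S'|\le m/100)=\binom nm^{-1}$. If $m\ge100$, then counting symmetric differences of size at most $m/50$ gives
\begin{equation}\label{eq:far}
 \Prb\big(|S\setminus S'|\le m/100\big)\le(50en/m)^{m/50}\tbinom nm^{-1}\le(m/n)^{m/2}.
\end{equation}
In both cases the probability obeys the two stated bounds. If $j=|S\setminus S'|>m/100$, then $D=j(2k-j-1)/2\ge j(k-1)/2\ge\nu/200$. Also $|S\cap S'|\ge2k-n$, which implies that $D\le n^2/6<0.39N$ always.

For the lower tail of $D'$, apply the same count with $n$ and $m$ replaced by $N$ and $\min\{K,N-K\}\ge\max\{3,m,\nu\}$. As $\nu\le N/4$, the upper tail is at most $e^{-cN}$ by Hoeffding's inequality.
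\end{proof}

For fixed $J\ge0$, consider the remainder in Newton's formula,
\[
 R_J(d):=\Phi(d)-\sum_{j=0}^J\binom{d-d_0}j\partial^j\Phi(d_0),\qquad 0\le d\le\min\{K,N-K\}.
\]
It equals $\binom{d-d_0}{J+1}$ times a weighted average of values $\partial^{J+1}\Phi(i)$ with $i$ between $d$ and~$d_0$. Moreover $d\le2\nu$, and $\partial^j\Phi(d_0)=O(\nu^{-j})$ by Lemma~\ref{lem:diff}. Hence
\begin{equation}\label{eq:newton}
 R_J(d)=O(1)\text{ for all }d,\qquad |R_J(d)|\le C\Big|\tbinom{d-d_0}{J+1}\Big|(pqt^2)^{J+1}e^{-c\sigma^2t^2}\text{ for }d\in I .
\end{equation}

\begin{lemma}\label{lem:l2}
 For $|t|\le\pi$ we have $\|Y(t)\|_2\le C\rho\,\sigma^2t^2e^{-c\sigma^2t^2}+C\sqrt\beta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:key}, $\E|Y(t)|^2=\E R_1(D)-\E R_1(D')$. By~\eqref{eq:newton} and Lemma~\ref{lem:overlap}(ii), this is $O(\rho^2\nu^2(pqt^2)^2e^{-c\sigma^2t^2}+\beta)$. Now use $pq\nu\asymp\sigma^2$.
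\end{proof}

\subsection{Orthogonal polynomials}

The lower bound comes from isolating the effect of the variance. Put $\xi:=\sigma_G^2/\sigma^2-1$. Since $\E_Se(S)=\mu$ for every $G$, we have $\E\xi=0$ and $Y(t)=-\frac12\xi\sigma^2t^2+O(t^3)$ as $t\to0$ with $n$ held fixed. On the other hand $\Phi(d)=\sum_j\binom dj\partial^j\Phi(0)$. Comparing coefficients of $t^4$ in~\eqref{eq:key}, using~\eqref{eq:diff}, gives
\begin{equation}\label{eq:xi}
 \E\xi^2=\frac2{\sigma^4}\cdot\frac{(M)_2(N-M)_2}{(N)_4}\big(\E D^2-\E D'^2\big)\asymp\rho^2 .
\end{equation}
Here we used Lemma~\ref{lem:overlap}(i), and the fact that $\sigma\ge1$ forces $M\ge2$.

\begin{lemma}\label{lem:orth}
 There are polynomials $\omega_j$ of degree at most $j$ such that, for any $K$-sets of pairs $A$ and $B$,
 \[
  \E_G[Q_i(X_A)Q_j(X_B)]=\one_{i=j}\,\omega_j(|A\setminus B|).
 \]
 In particular $\E[a_ia_j]=\one_{i=j}\E\omega_j(D)$. Moreover, $\E[\omega_j(D')u(D')]=0$ for every polynomial $u$ of degree less than~$j$.
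\end{lemma}
\begin{proof}
We may assume $i,j\le\min\{K,N-K,M\}$, as the later $Q_j$ vanish. Let $U$ and $W$ be fixed sets of pairs, and let $T$ be uniform among the sets of pairs of a given size with $|T\cap U|=x$. Then
\[
 \E\binom{|T\cap W|}j=\sum_{r=0}^j\binom{|W\cap U|}r\binom{|W\setminus U|}{j-r}\frac{(x)_r\,(|T|-x)_{j-r}}{(|U|)_r\,(N-|U|)_{j-r}}.
\]
This has degree at most $j$ in $x$ and, for given $|W|$, degree at most $j$ in $|W\setminus U|$.

Taking $(T,U,W)=(E(G),A,B)$ shows that $\E[Q_j(X_B)\mid X_A]$ has degree at most $j$ in each of $X_A$ and $|A\setminus B|$. This proves the first claim for $i\ge j$, and the case $i<j$ is symmetric.

For the last claim, fix $G$ and $A$, let $B$ be uniformly random, and take $(T,U,W)=(B,E(G),A)$. Then $\E[u(|A\setminus B|)\mid X_B]$ has degree less than $j$ in $X_B$, and $X_B$ has law $h$. So $\E_B[Q_j(X_B)u(|A\setminus B|)]=0$. Multiply by $Q_j(X_A)$ and average over~$G$.
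\end{proof}

Let $\kappa_j$ be the cumulants of $h$, and write $x:=(z-\mu)/\sigma$. A direct calculation gives
\begin{equation}\label{eq:Q2}
 Q_2(z)=\frac{x^2-\kappa_3\sigma^{-3}x-1}{b_2},\qquad b_2^2=2+\frac{\kappa_4}{\sigma^4}-\frac{\kappa_3^2}{\sigma^6},\qquad a_1=0,\qquad a_2=\frac{\xi}{b_2}.
\end{equation}
By~\eqref{eq:cum} in the appendix, $|\kappa_3|\sigma^{-3}\le1$ and $\frac12\le b_2^2\le3$.

\subsection{Proof of the mean square estimates}

\begin{proof}[Proof of the estimates for $\|\cdot\|_2$ in Theorems~\ref{thm:main} and~\ref{thm:hyp}]
Let $3\le k\le n-2$. By~\eqref{eq:inv}, Minkowski's inequality and Lemma~\ref{lem:l2}, $\|\Delta_0\|_2=O(\rho+\sigma\sqrt\beta)$. If $m\ge3$, then $\sigma\le k$ and $\beta=O(n^{-3})$. If $m=2$, then $k=n-2$, $\sigma=O(\sqrt n)$ and $\beta=O(n^{-2})$. In both cases $\|\Delta_0\|_2=O(\rho)$.

For the lower bound, expand $P_G(z)=h(z)\sum_ja_jQ_j(z)$. The $a_j$ are orthogonal and $a_0=1$, so by~\eqref{eq:xi} and~\eqref{eq:Q2},
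\[
 \Var_GP_G(z)\ge h(z)^2Q_2(z)^2\,\E a_2^2\ge c\rho^2h(z)^2Q_2(z)^2 .
\]
Under $h$, the polynomial $Q_2$ has mean 0, variance 1 and, by~\eqref{eq:cum}, bounded fourth moment. By H\"older's inequality its negative part has mean at least $c$. As $Q_2(z)<0$ implies $|x|<2$, some $z$ has $h(z)|Q_2(z)|\ge c/\sigma$. Hence
\[
 \|\Delta_0\|_2^2\ge\sigma^2\max_z\Var_GP_G(z)\ge c\rho^2 .
\]

Finally, $\Delta\le\Delta_0+\sigma\sup_z|h(z)-\varphi(z)|$, while for every $z$,
\[
 \|\Delta\|_2^2\ge\sigma^2\Var_GP_G(z)+\sigma^2(h(z)-\varphi(z))^2 .
\]
Together with Lemma~\ref{lem:hyp}, these give $\|\Delta\|_2\asymp\eta$.
\end{proof}

\section{The error with very high probability}\label{sec:wvhp}

We now turn to the tail of $\Delta_0$. Low frequencies are handled by a moment bound. High frequencies are handled by Lemma~\ref{lem:l2}, except when $\bk$ is very small. Put $\rho_*:=\rho+k/(nM)$.

\subsection{Moments of the characteristic function}

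\begin{lemma}\label{lem:moments}
 For $r\ge\log n$ and $|t|\le\pi$ we have $\|Y(t)\|_r\le Cr^2\rho_*\,\sigma^2t^2$.
\end{lemma}
\begin{proof}
We first bound the effect of moving one edge. Let $G_0=G_{n,M-1}$. For distinct non-edges $e,e'$ of $G_0$,
\[
 F_{G_0+e}(t)-F_{G_0+e'}(t)=(e^{it}-1)\Psi_{e,e'},\qquad \Psi_{e,e'}:=\E_S\big[(\one_{e\subseteq S}-\one_{e'\subseteq S})e^{ite(S)}\big],
\]
where $e(S)$ is counted in $G_0$. Let $w(e,e')$ be the number of edges of $G_0$ that meet $e\cup e'$. Let $\Lambda(G_0)$ be the maximum of $|\Psi_{e,e'}|/\sqrt{w(e,e')}$ over all such $e,e'$, where $0/0:=0$. We claim that
\begin{equation}\label{eq:Lambda}
 \|\Lambda\|_{2r}\le C\sqrt r\,|t|\tau .
\end{equation}
Fix $e$ and $e'$, and condition on both being non-edges. Let $\iota$ be an involution of the vertex set that exchanges $e$ and $e'$ and fixes every vertex outside $e\triangle e'$. Then
\[
 \Psi_{e,e'}=\E_S\big[\one_{e\subseteq S,\,e'\not\subseteq S}\big(e^{ite(S)}-e^{ite(\iota S)}\big)\big].
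\]
Condition further on the number of edges in each orbit $\{f,\iota f\}$ of pairs; this determines $w(e,e')$. At most $w(e,e')$ orbits consist of one edge and one non-edge, and in each of them the position of the edge is decided by an independent fair coin.

Reversing all the coins replaces $G_0$ by $\iota G_0$ and changes the sign of $\Psi_{e,e'}$, so its conditional mean is~0. Reversing the single coin of $\{f,\iota f\}$ changes $\Psi_{e,e'}$ by at most
\[
 2|t|\,\Prb_S\big(e\subseteq S,\ e'\not\subseteq S,\text{ and }S\text{ contains }f\text{ or }\iota f\big)\le8|t|\tau,
\]
because each of $e\cup f$ and $e\cup\iota f$ has at least three vertices. The bounded differences inequality, applied to real and imaginary parts, now bounds the $2r$-norm of $\Psi_{e,e'}/\sqrt{w(e,e')}$ by $C\sqrt r|t|\tau$. Taking the maximum over $e,e'$ costs a factor of at most $n^{4/(2r)}=O(1)$. This proves~\eqref{eq:Lambda}.

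Now list the edges of $G$ in a uniformly random order $e_1,\dots,e_M$. Let $\cF_i$ be generated by $e_1,\dots,e_i$, and let $G_i:=G-e_i$. Then $Y(t)=\sum_iZ_i$, where $Z_i:=\E[F_G(t)\mid\cF_i]-\E[F_G(t)\mid\cF_{i-1}]$.

Choose $e'$ uniformly from the pairs other than $e_1,\dots,e_{i-1}$, and apply the transposition of $e_i$ and $e'$ to the list. Given $\cF_i$, the result is a uniformly random list beginning with $e_1,\dots,e_{i-1}$. The graph is unchanged if $e'\in E(G)$, and otherwise it becomes $G_i+e'$. Therefore
\[
 |Z_i|\le|t|\,\E[U_i\mid\cF_i],\qquad U_i:=\frac{\Lambda(G_i)}{N-M+1}\sum_{e'\notin E(G_i)}\sqrt{w(e_i,e')},
\]
where $w$ is computed in $G_i$. Given $(e_j)_{j\ne i}$, the pair $e_i$ is uniform among the at least $N/2$ non-edges of $G_i$. Each edge meets fewer than $2n$ pairs, so the average of $w(e,e')$ over non-edges $e,e'$ is $O(M/n)$. By Jensen's inequality,
\[
 \E[|Z_i|^2\mid\cF_{i-1}]\le Ct^2\frac Mn\,\E[\Lambda(G_i)^2\mid\cF_{i-1}],\qquad\text{so}\qquad
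 \Big\|\sum_i\E[|Z_i|^2\mid\cF_{i-1}]\Big\|_{r/2}^{1/2}\le C|t|\frac M{\sqrt n}\|\Lambda\|_{r}.
\]
Also, $w$ is at most four times the maximum degree, whose $r$-norm is $O(M/n+r)$ by Bernstein's inequality. Using the Cauchy--Schwarz inequality and $M^{1/r}=O(1)$, we get
\[
 \big\|\max_i|Z_i|\big\|_r\le C|t|\,\|\Lambda\|_{2r}\sqrt{M/n+r}.
\]
Theorem~\ref{thm:rosenthal} and~\eqref{eq:Lambda} now give $\|Y(t)\|_r\le Cr^2t^2\tau(M/\sqrt n+1)$. The lemma follows, since $\tau M\asymp\sigma^2k/n$ by~\eqref{eq:sizes}.
\end{proof}

Fix a small $\gamma>0$ and let $t_0:=\min\{\pi,n^\gamma/\sigma\}$. Lemma~\ref{lem:moments} with $r=n^\gamma$, followed by Minkowski's and Markov's inequalities, shows that w.v.h.p.
\begin{equation}\label{eq:low}
 \sigma\int_{|t|\le t_0}|Y(t)|\,dt\le Cn^{5\gamma}\rho_* .
\end{equation}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:hyp}}

As in~\cite{BPST}, we use the fact that an event which holds w.v.h.p.\ in $G_{n,p}$ also holds w.v.h.p.\ in $G_{n,M}$. This is because $\Prb(e(G_{n,p})=M)\ge1/(N+1)$.

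\begin{proof}[Proof of the remaining claims of Theorem~\ref{thm:hyp}]
Take $\gamma<\min\{\eps,1\}/6$. If $k=n-1$, then $\sigma\ge1$ forces $M\ge cn$, so $\rho_*=O(n^{-1/2})$. Thus for every $k$ the bound~\eqref{eq:low} is small enough, and it remains to control the contribution of $t_0<|t|\le\pi$ to~\eqref{eq:inv}. We may assume that $t_0<\pi$, so that $k\ge\sigma\ge n^\gamma/\pi$.

If $m\ge n^{\gamma/2}$, then Lemmas~\ref{lem:l2} and~\ref{lem:overlap}(iii) give $\|Y(t)\|_2\le\exp(-n^{\Omega(1)})$ for these $t$. By Markov's inequality, their contribution is w.v.h.p.\ at most $n^{-10}$.

Otherwise $m=\bk<n^{\gamma/2}$ and $\sigma^2\asymp pn\bk$. For $|t|>t_0$ we then have $pnt^2\ge n^\gamma$. Hence $F(t)$, and the characteristic function of any binomial variable with at least $n/4$ trials and success probability $p$, have modulus at most $\exp(-cn^\gamma)$. So we only need to treat $F_G$, and we do this in $G_{n,p}$.

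Suppose first that $\bk\ge2$. Choose uniformly a partition of the vertices into sets $T,B_1,B_2,R$ with $|T|=\bk-2$ and $|B_1|=|B_2|=\lfloor n/4\rfloor$. Then choose $u\in B_1$ and $v\in B_2$ uniformly, and let $S$ be the complement of $T\cup\{u,v\}$. Thus $F_G(t)$ is the average, over partitions, of $\tilde F:=\E_{u,v}e^{ite(S)}$. For a fixed partition, with $d_R(u)$ denoting the number of neighbours of $u$ in~$R$,
\[
 |\tilde F|=\frac1{|B_1||B_2|}\Big|\sum_{u\in B_1}\zeta_u\sum_{v\in B_2}c_{uv}\zeta_v\Big|,\qquad\zeta_u:=e^{-itd_R(u)},
\]
where the $c_{uv}$ have modulus 1 and are determined by $G[B_1\cup B_2]$. Given this subgraph, the $\zeta_u$ are independent, with means of modulus at most $\exp(-cn^\gamma)$.

By Hoeffding's inequality, w.v.h.p.\ all the inner sums have modulus at most $n^{1/2+\gamma/2}$. Conditioning on $(\zeta_v)_{v\in B_2}$ and applying the inequality again, we find that w.v.h.p.\ $|\tilde F|\le n^{-1+2\gamma}$. By convexity, $\E(|F_G(t)|-n^{-1+2\gamma})_+\le\exp(-n^{\Omega(1)})$. Integrating and using Markov's inequality, w.v.h.p.
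\[
 \sigma\int_{t_0<|t|\le\pi}|F_G(t)|\,dt=O(\sigma n^{-1+2\gamma})=O(n^{3\gamma}\rho).
\]

Now suppose that $\bk=1$, and put $f(y):=\frac1{2\pi}\int_{t_0<|t|\le\pi}e^{ity}\,dt$. This function is real, with $|f|\le1$ and $\sum_{y\in\Z}f(y)^2\le1$. In $G_{n,M}$, the contribution of $F_G$ to~\eqref{eq:inv} from these frequencies is $\frac1n\sum_vf(y-d(v))$, where $y=M-z$. Only $0\le y\le n-1$ matter, since otherwise $P_G(z)=h(z)=0$.

To estimate this sum in $G_{n,p}$, split the vertices into two nearly equal halves, and condition on the edges inside one half~$B$. The degrees $d(v)$ for $v\in B$ are then independent shifted binomial variables, with point probabilities $O(1/\sigma)$. Each $f(y-d(v))$ therefore has mean $O(\exp(-cn^\gamma))$ and second moment $O(1/\sigma)$. By Bernstein's inequality, w.v.h.p.\ the sum over $B$ has modulus at most $n^\gamma\sqrt{n/\sigma}$ for all~$y$. The same holds for the other half, so the contribution to $\Delta_0$ is at most $2n^\gamma\sqrt{\sigma/n}$.
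\end{proof}

The last claim of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:hyp} and Lemma~\ref{lem:hyp}, because $\sigma^2\le pqN$.

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that $\sigma\to\infty$, so that eventually $k\ge3$. For $k\le n-2$, Theorem~\ref{thm:main} gives $\|\Delta\|_2=O(n^{-1/2}+1/\sigma)$. For $k=n-1$ we have $\sigma\le\sqrt n$, and Theorem~\ref{thm:hyp} and Lemma~\ref{lem:hyp} give $\Delta=O(n^{-1/5}+1/\sigma)$ w.v.h.p. Conversely, along any subsequence on which $\sigma$ is bounded, Lemma~\ref{lem:hyp}(i) gives $\Delta\ge c$ for every~$G$.
\end{proof}

\begin{remark}\label{rem:n-1}
The case $k=n-1$ really is different. Here $D=0$ with probability $1/n$, and $D=n-2$ otherwise. Suppose that $\sigma\ge\log n$. Then~\eqref{eq:key} and Lemma~\ref{lem:diff} give $\E|Y(t)|^2\ge1/(2n)$ for $1\le|t|\le\pi$, so $\sum_z\Var_GP_G(z)\ge c/n$ by Parseval's identity. As $\Var_GP_G(z)\le h(z)$, the terms with $|z-\mu|>C\sigma\sqrt{\log n}$ contribute at most $n^{-2}$. Hence $\|\Delta_0\|_2\ge c\sqrt{\sigma/n}\,(\log n)^{-1/4}$, which matches Theorem~\ref{thm:hyp} up to a factor $n^{o(1)}$.
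\end{remark}

\section{Higher-order terms}\label{sec:higher}

In this section $k/n\in[\delta,1-\delta]$, so that $\nu\asymp n^2$ and $\beta=O(e^{-cn})$. We obtain the expansion by taking more terms of Newton's formula in~\eqref{eq:key}.

\subsection{Proof of Theorem~\ref{thm:exp}}

Let $J:=2\ell$, and write $e^{itz}=\sum_jc_jQ_j(z)$ on the support of $h$. The function $P_G-h\sum_{j\le J}a_jQ_j$ has Fourier transform $\sum_{j>J}c_ja_j$. By Lemma~\ref{lem:orth} we have $\Phi=\sum_j|c_j|^2\omega_j$. The same lemma shows that $\sum_{j\le J}|c_j|^2\omega_j=\Pi\Phi$, where $\Pi$ is the orthogonal projection onto polynomials of degree at most $J$ with respect to the law of $D'$. Since $\Pi$ fixes these polynomials,
\[
 \E\Big|\sum_{j>J}c_ja_j\Big|^2=\E(\Phi-\Pi\Phi)(D)=\E R_J(D)-\E(\Pi R_J)(D).
\]
We show that both terms are $O(n^{-\ell-1}\Gamma+e^{-cn})$, where $\Gamma:=e^{-c\sigma^2t^2}$. The theorem then follows from Fourier inversion and Minkowski's inequality. After decreasing $c$, we may replace $(pqt^2)^je^{-c\sigma^2t^2}$ by $n^{-2j}\Gamma$ in Lemma~\ref{lem:diff} (at $d=d_0$) and in~\eqref{eq:newton}.

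Let $y:=|S\cap S'|-k^2/n$. This is a centred hypergeometric variable, so $\E y^j=O(n^{\lfloor j/2\rfloor})$ for fixed $j$ by~\eqref{eq:cum}. Since $D=K-\binom{|S\cap S'|}2$, we have $D-d_0=-(k^2/n)y+O(y^2+n)$. Hence $\|D-d_0\|_j=O(n^{3/2})$ for fixed $j$ and, because $J+1$ is odd, $\E\binom{D-d_0}{J+1}=O(n^{3\ell+1})$. Thus
\begin{align*}
 \E R_J(D)&=\partial^{J+1}\Phi(d_0)\,\E\tbinom{D-d_0}{J+1}+\E R_{J+1}(D)\\
 &=O\big(n^{-2(J+1)+3\ell+1}\Gamma+n^{-(J+2)/2}\Gamma+e^{-cn}\big)=O(n^{-\ell-1}\Gamma+e^{-cn}).
\end{align*}

The variable $D'$ is hypergeometric with variance $\asymp n^2$, so~\eqref{eq:newton} gives
\[
 \|(\Pi R_J)(D')\|_2\le\|R_J(D')\|_2=O(n^{-J-1}\Gamma+e^{-cn}).
\]
By~\eqref{eq:cum}, the standardised moments of $D'$ converge to those of a normal variable. So if we write $\Pi R_J$ as a polynomial in $(d-d_0)/n$, its coefficients obey the same bound. As $\|(D-d_0)/n\|_j=O(\sqrt n)$, we obtain $\E|(\Pi R_J)(D)|=O(n^{J/2-J-1}\Gamma+e^{-cn})$, as required.\qed

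\subsection{Proof of Theorem~\ref{thm:dense}}

Let $g$ be the standard normal density, so that $\sigma\varphi(z)=g(x)$ with $x=(z-\mu)/\sigma$. Here $\sigma\asymp n$, so $\sigma h(z)=g(x)+O(1/n)$ by Lemma~\ref{lem:hyp}. Using this for $|x|\le n^{1/4}$ and Bernstein's inequality for larger $|x|$, we see from~\eqref{eq:Q2} that $\sigma h(z)Q_2(z)/b_2=\frac12g''(x)+O(n^{-1/2})$, uniformly in~$z$. Also $\|\xi\|_2\asymp n^{-1/2}$ by~\eqref{eq:xi}. Theorem~\ref{thm:exp} with $\ell=1$ therefore gives
\begin{equation}\label{eq:second}
 \Big\|\sup_z\big|\sigma P_G(z)-g(x)-\tfrac12\xi g''(x)\big|\Big\|_2=O(1/n).
\end{equation}
The maximum of $|g''|$ is $(2\pi)^{-1/2}$, attained at 0. So $\sqrt n\,\Delta-\sqrt n\,|\xi|/(2\sqrt{2\pi})\to0$ in probability.

Let $W$ be the number of two-edge paths in $G$. Expanding $\E_Se(S)^2$ over couples of edges gives $\xi=2\tau(W-\E W)/\sigma^2$. Passing to a subsequence, assume that $p$ and $k/n$ converge. By Theorem~\ref{thm:janson}, $\xi$ is asymptotically normal with mean 0 and standard deviation
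\[
 \frac{\sqrt2\,\tau pq\,n^{3/2}}{\sigma^2}\sim\frac{2\sqrt2\,k}{(n+k)\sqrt n}.
\]
This proves the first claim.

For the second claim, the variance formula in \cite[Lemma~5]{BPST} shows that every graph with $M$ edges has
\[
 \sigma_G^2\ge\frac{2K\binom{\bk}2\,pq}{(n-2)(n-3)}\ge c\sigma^2 .
\]
We may therefore apply Taylor's theorem in the variance, uniformly in $G$ and $z$, to get
\[
 \sigma\varphi_G(z)=g(x)+\tfrac12\xi g''(x)+O(\xi^2),\qquad
 \sigma\varphi_G(z)=g(x)+\tfrac12\xi g''(x)+\tfrac18\xi^2g^{(4)}(x)+O(|\xi|^3).
\]
The first expansion and~\eqref{eq:second} give the upper bound. For the lower bound, let $z$ be an integer nearest to $\mu$, so that $x=O(1/n)$. Then $\sigma\E P_G(z)=\sigma h(z)=g(x)+O(n^{-2})$ by~\eqref{eq:edge}. Letting $t\to0$ in Lemma~\ref{lem:moments} gives $\|\xi\|_3=O(n^{-1/2}\log^2n)$. Since $\E\xi=0$ and $g^{(4)}(0)>0$, the second expansion yields
\[
 \sigma\,\E[\varphi_G(z)-P_G(z)]=\tfrac18g^{(4)}(0)\,\E\xi^2+o(1/n)\ge c/n .\eqno\square
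\]

\section{Other subgraphs}

We now work in the dense range, and $H$ is a fixed connected graph with $v\ge2$ vertices. Put $y_e:=\one_{e\in E(G)}-p$ and $y_A:=\prod_{e\in A}y_e$. Then
\[
 X_H(S)=\sum_{A\subseteq\binom S2}c_Ay_A,
\]
where $c_A$ is $p^{e(H)-|A|}$ times the number of copies of $H$ that contain $A$ in the complete graph on~$S$. If $A$ spans $j$ vertices, then $c_A\asymp n^{v-j}$ when $A$ is a copy of a subgraph of $H$, and $c_A=0$ otherwise. We have $c_\emptyset=\mu_H$, and $c_A=\lambda:=\sigma_H/\sigma$ when $|A|=1$. In particular $\sigma_H\asymp n^{v-1}$. Let $F^H_G(t):=\E_Se^{itX_H(S)}$.

\subsection{Decoupling}

\begin{lemma}\label{lem:high}
 Fix $0<\gamma<1/(8v)$. In $G_{n,p}$ we have $\E|F^H_G(t)|^2\le\exp(-n^{\Omega(1)})$, uniformly for $n^{2\gamma}/\sigma_H\le|t|\le\pi$.
\end{lemma}
\begin{proof}
By~\eqref{eq:far}, it suffices to bound $|\E_Ge^{itW}|$, where $W:=X_H(S)-X_H(S')$ and $S,S'$ are fixed $k$-sets with $|S\setminus S'|\ge\delta n/100$.

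Let $B_1,\dots,B_s$ be disjoint sets of pairs inside $S\setminus S'$, which we call blocks, and let $B$ be their union. For $e\in B$, let $y'_e$ be an independent copy of $y_e$, and put $\chi_e:=y_e-y_e'\in\{0,\pm1\}$. Applying the Cauchy--Schwarz inequality once for each block, as in~\cite{Berk}, gives
\[
 |\E e^{itW}|^{2^s}\le|\E e^{itW^*}|,\qquad W^*:=\sum_{A\subseteq\binom S2}c_A\,y_{A\setminus B}\prod_{i=1}^s\big(y_{A\cap B_i}-y'_{A\cap B_i}\big).
\]
The term $X_H(S')$ has cancelled, and only sets $A$ that meet every block contribute.

Suppose first that $|t|\ge n^{-1/8}$. Take $\Theta(n)$ vertex-disjoint copies of $H$ in the complete graph on $S\setminus S'$, and let $B_i$ consist of their $i$th edges, for $i\le s=e(H)$. A contributing set $A$ is a copy of $H$ inside $B$, so by connectedness it is one of the chosen copies. Thus $W^*$ is a sum of $\Theta(n)$ independent symmetric $\{0,\pm1\}$-valued variables, each nonzero with probability $(2pq)^{s}\le1/2$. Hence $|\E e^{itW^*}|\le e^{-cnt^2}$, which is enough.

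Now suppose that $|t|<n^{-1/8}$. The intervals $[Cn^{\gamma-v+j/2},\,n^{j-v-1/8}]$ for $2\le j\le v$ cover the remaining values of $|t|$. So we can choose such a $j$ and an integer $b$ with
\[
 n^{1/(4v)}\le b\le\frac{\delta n}{100v}\qquad\text{and}\qquad|t|\,n^{v-j}b^{j/2}\asymp n^\gamma .
\]
Take a subtree $T$ of $H$ with vertices labelled $1,\dots,j$, and disjoint sets $V_1,\dots,V_j\subseteq S\setminus S'$ of size $b$. For each edge $ii'$ of $T$, let the pairs between $V_i$ and $V_{i'}$ form a block.

A contributing set $A$ has a vertex in every $V_i$. Write $W^*=L+R$, where $L$ collects the sets $A$ that span exactly $j$ vertices. There are $O(b^jn^i)$ contributing sets that span $j+i$ vertices, and the terms for different $A$ are orthogonal. Therefore
\begin{equation}\label{eq:R}
 \|tR\|_2=O\big(|t|\,n^{v-j}b^{j/2}n^{-1/2}\big)=O(n^{\gamma-1/2}).
\end{equation}
Next,
\[
 L=\sum_{\vu\in V_1\times\dots\times V_j}w_\vu\prod_{ii'\in E(T)}\chi_{u_iu_{i'}},
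\]
where $w_\vu$ is a polynomial in the $y_e$ for the pairs $e\notin B$ inside $\vu$. It satisfies $|w_\vu|=O(n^{v-j})$, and $\E w_\vu\asymp n^{v-j}$ because $T\subseteq H$. Thus $tL=\sum_{e\in B_1}\theta_e\chi_e$, where the $\theta_e$ do not depend on the variables of $B_1$. By orthogonality, $\E\theta_e^2\asymp n^{2\gamma}/b^2$.

Let $\Sigma:=\sum_e\theta_e^2$, so that $\E\Sigma\asymp n^{2\gamma}$. Expand $\Var\Sigma$ as a sum of covariances indexed by $(\vu^1,\vu^2,\vu^3,\vu^4)$, where $\vu^1$ and $\vu^2$ share their $B_1$-edge, as do $\vu^3$ and $\vu^4$. A covariance vanishes unless every tree edge of each tuple occurs in another of the tuples, and $\vu^1\cup\vu^2$ meets $\vu^3\cup\vu^4$. The first condition implies that the tuples use at most two vertices of each $V_i$. If they use exactly two, then $V_i$ splits the four tuples into two couples. If this happens for every $i$, then the splitting is the same at both ends of each edge of $T$. It is therefore $\{1,2\},\{3,4\}$ for every $i$, which violates the second condition. Hence only $O(b^{2j-1})$ quadruples contribute, and $\Var\Sigma=O(n^{4\gamma}/b)$. By Theorem~\ref{thm:hc} and Markov's inequality, w.v.h.p.\ $\Sigma\ge cn^{2\gamma}$ and $\max_e|\theta_e|\le1$.

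For $|\theta|\le1$ we have $|\E e^{i\theta\chi_e}|\le e^{-c\theta^2}$. Condition on the variables outside $B_1$, and use the independence of the variables in $B_1$. We find a constant $\zeta>0$ such that every monomial $Z$ in the $y_e$ and $y_e'$ of degree at most $n^\zeta$ satisfies $|\E[e^{itL}Z]|\le\exp(-n^\zeta)$.

Finally, let $r:=\lceil n^{\zeta'}\rceil$, where $0<\zeta'<\zeta$ is a sufficiently small constant. The polynomial $\sum_{a<r}(itR)^a/a!$ has degree $O(r)$, and the moduli of its coefficients sum to at most $n^{O(r)}$. By Taylor's theorem, \eqref{eq:R} and Theorem~\ref{thm:hc},
\[
 |\E e^{itW^*}|\le n^{O(r)}\exp(-n^\zeta)+\big((Cr)^{e(H)/2}n^{\gamma-1/2}\big)^r\le\exp(-n^{\Omega(1)}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}

Fix $\gamma<\min\{\eps/11,1/(20v)\}$. By Fourier inversion, the error in the theorem is at most
\[
 \sigma_H\int_{-\pi}^\pi\big|F^H_G(t)-e^{i\mu_Ht-\sigma_H^2t^2/2}\big|\,dt+O(n^{-10}).
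\]
By Lemma~\ref{lem:high} and Markov's inequality, the range $|t|\ge n^{2\gamma}/\sigma_H$ contributes $O(n^{-10})$ w.v.h.p.\ in $G_{n,p}$, and hence w.v.h.p.\ in $G_{n,M}$.

For the other frequencies, write $X_H(S)=\mu_H+\lambda(e(S)-\mu)+R_S$, where $R_S:=\sum_{|A|\ge2}c_Ay_A$. Each such $A$ spans at least three vertices, so in $G_{n,p}$ we have $\|R_S\|_2=O(n^{v-3/2})$. Theorem~\ref{thm:hc}, with Minkowski's and Markov's inequalities, shows that w.v.h.p.\ $\E_S|R_S|\le n^{v-3/2+\gamma}$. This also transfers to $G_{n,M}$. So for $|t|\le n^{2\gamma}/\sigma_H$,
\[
 F^H_G(t)=e^{it(\mu_H-\lambda\mu)}F_G(\lambda t)+O(n^{-1/2+3\gamma}).
\]
Now $F_G=F+Y$, and by~\eqref{eq:cum} we have $F(t')=e^{i\mu t'-\sigma^2t'^2/2}+O(\sigma^2|t'|^3)$ for $|t'|\le n^{2\gamma}/\sigma$. The integral of $|Y|$ is bounded by~\eqref{eq:low} with $2\gamma$ in place of $\gamma$; note that $|Y|$ is unchanged by complementing~$G$. The total error is therefore w.v.h.p.\ $O(n^{-1/2+10\gamma})$.\qed

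\appendix

\section{Technical tools}

Besides the inequalities of Hoeffding and Bernstein and the bounded differences inequality, we have used the following three known results.

\begin{theorem}[Burkholder--Rosenthal inequality; see Pinelis~\cite{Pinelis}]\label{thm:rosenthal}
 There is an absolute constant $C$ such that, for any real or complex martingale difference sequence $(Z_i)$ with respect to $(\cF_i)$ and any $r\ge2$,
 \[
  \Big\|\sum_iZ_i\Big\|_r\le Cr\Big(\Big\|\sum_i\E[|Z_i|^2\mid\cF_{i-1}]\Big\|_{r/2}^{1/2}+\big\|\max_i|Z_i|\big\|_r\Big).
 \]
\end{theorem}

\begin{theorem}[Hypercontractivity; see {\cite[Theorem 10.21]{OD}}]\label{thm:hc}
 Let $f$ be a polynomial of degree at most $d$ in independent Bernoulli variables with means in $[\delta,1-\delta]$. Then $\|f\|_r\le(Cr)^{d/2}\|f\|_2$ for all $r\ge2$, where $C=C(\delta)$.
\end{theorem}

\begin{theorem}[Janson~\cite{Janson}]\label{thm:janson}
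 If $M/N\to p_0\in(0,1)$ and $W$ is the number of two-edge paths in $G_{n,M}$, then $n^{-3/2}(W-\E W)$ converges in distribution to a centred normal variable with variance $p_0^2(1-p_0)^2/2$.
\end{theorem}

Every hypergeometric variable is distributed as a sum of independent Bernoulli variables~\cite{VM}. So Bernstein's inequality applies to it. If $\sigma^2$ is its variance, $\kappa_j$ are its cumulants and $F$ is its characteristic function, then summing over the Bernoulli terms gives, for fixed $j\ge2$ and $|t|\le\pi$,
\begin{equation}\label{eq:cum}
 |\kappa_3|\le\sigma^2,\qquad-\tfrac12\sigma^2\le\kappa_4\le\sigma^2,\qquad\kappa_j=O(\sigma^2),\qquad|F(t)|\le e^{-c\sigma^2t^2}.
\end{equation}
In the same way, for fixed $j\ge2$ and $|t|\le1/2$, the Taylor polynomial of $\log F(t)$ of degree $j$ has error $O(\sigma^2|t|^{j+1})$.

The last lemma is a routine Edgeworth expansion. We give the proof because we need its lower bound.

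\begin{lemma}\label{lem:hyp}
 Let $u:=|1-2p|\,|1-2\alpha|$.
 \begin{enumerate}[label=(\roman*)]
  \item Fix $\sigma_0$. If $\sigma\le\sigma_0$, then every probability distribution $P$ on the support of $h$ satisfies $\sigma\sup_z|P(z)-\varphi(z)|\ge c$.
  \item If $\sigma\ge1$, then $\sigma\sup_z|h(z)-\varphi(z)|\asymp u/\sigma+1/\sigma^2$.
 \end{enumerate}
\end{lemma}
\begin{proof}
(i) Using the reflections $z\mapsto K-z$ and $z\mapsto M-z$, we may assume that $p,\alpha\le1/2$, so that $\mu\le4\sigma^2$. If $\sigma\le0.1$, then $\sigma\varphi(0)>0.3$ while $\sigma P(0)\le0.1$. If $0.1\le\sigma\le\sigma_0$, then $\sigma\varphi(-1)\ge c$ while $P(-1)=0$.

(ii) By (i) we may assume that $\sigma$ is large. The standard formulas for hypergeometric cumulants give $|\kappa_3|=u\sigma^2N/(N-2)$ and
\begin{align*}
 \kappa_4/\sigma^2&=1-6pq-6\alpha(1-\alpha)+30pq\alpha(1-\alpha)+O(1/N)\\
 &=-\tfrac18-\tfrac38\big((1-2p)^2+(1-2\alpha)^2\big)+\tfrac{15}8u^2+O(1/N).
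\end{align*}
So either $u\ge1/6$ or $|\kappa_4|\ge\sigma^2/20$. In both cases $|\kappa_3|/\sigma^3+|\kappa_4|/\sigma^4\asymp u/\sigma+1/\sigma^2$.

For $|t|\le\sigma^{-9/10}$, expanding $\log F$ to fourth order gives
\[
 F(t)=e^{i\mu t-\sigma^2t^2/2}\Big(1+\frac{\kappa_3(it)^3}6+\frac{\kappa_4t^4}{24}+O\big((u\sigma^{-2}+\sigma^{-3})(1+|\sigma t|^8)\big)\Big),
\]
and larger $|t|$ are negligible by~\eqref{eq:cum}. With $g$ the standard normal density and $x=(z-\mu)/\sigma$, Fourier inversion yields
\begin{equation}\label{eq:edge}
 \sigma h(z)=g(x)-\frac{\kappa_3}{6\sigma^3}g'''(x)+\frac{\kappa_4}{24\sigma^4}g^{(4)}(x)+O(u\sigma^{-2}+\sigma^{-3}).
\end{equation}
The functions $g'''$ and $g^{(4)}$ are bounded, Lipschitz and linearly independent, and $x$ ranges over a lattice of mesh $1/\sigma$. So the supremum over $z$ of the two correction terms, taken together and in absolute value, has order $|\kappa_3|/\sigma^3+|\kappa_4|/\sigma^4$. The error term is smaller by a factor $O(1/\sigma)$, which proves the claim.
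\end{proof}

\end{document}
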